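# Low-momentum interactions for ultracold Fermi gases with the leading three-body errors removed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-component Fermi gas with scattering length $a<0$ or at unitarity, described by a separable interaction that has the phase shifts of the contact interaction below a cutoff $\Lambda$. Such an interaction misses induced many-body forces, and we determine and remove their leading effects analytically. At weak coupling, we obtain the exact cutoff dependence of the energy through order $(k_Fa)^3$. For all couplings, we construct an explicit low-momentum three-body force that restores the zero-energy three-body wave function of the contact interaction. At unitarity, we show that the two leading three-body errors can also be cancelled by the choice of regulator, with no three-body force at all. If no cluster is bound at the cutoff scale, the standard short-distance expansion then gives a cutoff error of the Bertsch parameter of order $(k_F/\Lambda)^{5.02}$ instead of $(k_F/\Lambda)^{3.55}$.

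## I. Introduction

Near a broad Feshbach resonance, the equation of state of a two-component Fermi gas depends only on $k_Fa$. In the unitary limit, it reduces to the Bertsch parameter $\xi=\mathcal E/\mathcal E_0$, the ratio of the energy to that of the ideal gas. Most calculations of this quantity introduce a cutoff, and their accuracy depends on how fast its effects disappear.

Following the practice of nuclear theory, Urban and Ramanan [1] kept the cutoff $\Lambda$ at a few times $k_F$. They used a separable interaction with the exact phase shifts below $\Lambda$, in third-order Bogoliubov many-body perturbation theory (BMBPT). They found a plateau in $\Lambda$ at weak coupling. At unitarity, they obtained a cutoff-dependent energy with minimum $\xi=0.407$, whereas the measured value is about $0.37$. They named two sources of cutoff dependence: the truncation of the expansion, and the missing many-body forces. The second one remains even if the many-body problem is solved exactly.

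The induced three-body force was later computed numerically for neutron matter and included at first order [2]. For cold atoms, it was left open there and is again neglected in Ref. [3]. Highly improved lattice actions also tune only the two-body $s$ wave, and their errors start at third order in the lattice spacing [4]. Werner and Leyronas [5] expressed the leading three-body correction to the energy of a finite-range model through a three-body parameter. Its counterpart at finite $a$ is the scattering hypervolume [6]. It is also known that off-shell changes of a two-body interaction can be traded for three-body forces [7].

Our aim is to construct low-momentum interactions whose leading three-body parameters vanish exactly. In Sec. II, we relate the separable interaction to the contact interaction off the energy shell. Section III treats weak coupling. We derive the three-body parameters in Sec. IV and cancel them, in two different ways, in Sec. V. The consequences for the equation of state are given in Sec. VI and our conclusions in Sec. VII. Two calculations are placed in the appendices. We set $\hbar=m=1$ and write $\int_{\mathbf k}=\int d^3k/(2\pi)^3$.

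## II. Separable interaction off the energy shell

The hamiltonian is $H=T+V$, where $V$ acts between opposite spins with matrix elements $gF(q)F(q')$, $g<0$ and $F(0)=1$. As in Ref. [1], $g$ and $F$ are determined by Tabakin's inversion formula [8] from the phase shifts

$$\delta(q)=R(q)\,\delta_c(q),\qquad \delta_c(q)=\operatorname{arccot}(-1/qa).\tag{1}$$

We take $F_0\equiv\sqrt R$ smooth, with $R=1$ for $q\le\Lambda_0$ and $R=0$ for $q\ge\Lambda'$. Both $\Lambda_0$ and $\Lambda'$ are fixed multiples of $\Lambda$. The regulator $\exp[-(q/\Lambda)^{2n}]$ with $n=10$ used in Ref. [1] is very close to this form.

The $T$ matrix is $F(q)F(q')\tau(E)$. For the separable and the contact interaction, respectively,

$$\frac1{\tau(E)}=\frac1g+\int_{\mathbf q}\frac{F^2(q)}{q^2-E},\qquad \frac1{\tau_c(E)}=\frac{1/a-\sqrt{-E}}{4\pi}.\tag{2}$$

Consider the ratio $f=\tau_c/\tau$. It has no zeros or poles in the cut plane, because there is no two-body bound state. It equals 1 at $E=0$, grows at most like a power, and has the phase $\delta_c-\delta$ above the cut. The dispersion relation for its logarithm therefore reads

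$$\phi(E)\equiv\ln f(E)=\frac{2E}{\pi}\int_0^\infty dl\,\frac{\delta_c(l)-\delta(l)}{l\,(l^2-E)}.\tag{3}$$

Comparing the two on-shell amplitudes gives

$$F^2(q)=\frac{\sin\delta(q)}{\sin\delta_c(q)}\,\bigl|f(q^2+i0)\bigr|.\tag{4}$$

In particular, $f$ is analytic and positive for $E<\Lambda_0^2$, and $F^2(q)=f(q^2)$ for $q\le\Lambda_0$. The same function thus describes the form factor at low momentum and the change of the pair propagator. All that follows rests on this property.

## III. Cutoff dependence at weak coupling

Let us expand in $\gamma=4\pi a$ at fixed $\Lambda/k_F$, with $\Lambda_0\ge2k_F$. Pairing is exponentially small, so that through order $a^3$ the BMBPT of Ref. [1] reduces to four classes of Goldstone diagrams. For each class, we compute the difference $\Delta e$ between the energy densities of the separable and the contact interaction.

We write $n_i=\theta(k_F-k_i)$ and $\bar n=1-n$. We also define $\mathbf q=(\mathbf k_1-\mathbf k_2)/2$ and $\mathbf k_{3,4}=(\mathbf k_1+\mathbf k_2)/2\pm\mathbf q'$.

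*Particle-particle ladders.* Including the first-order term, they give $\int_{\mathbf k_1\mathbf k_2}n_1n_2G$. Since $\operatorname{Re}\tau^{-1}(q^2)=F^2(q)/\gamma$ below $\Lambda_0$, we have

$$\frac1G=\frac1\gamma+\mathcal P\!\int_{\mathbf q'}\frac{F^2(q')}{F^2(q)}\,\frac{n_3+n_4-n_3n_4}{q^2-q'^2}.\tag{5}$$

Only $q'\le2k_F$ contributes. There, Eqs. (3) and (4) give

$$\frac{F^2(q')}{F^2(q)}=1+\gamma\,(q^2-q'^2)\,Y+O(a^2),\qquad Y=\int_{\mathbf l}\frac{1-R(l)}{(l^2-q^2)(l^2-q'^2)}.\tag{6}$$

Hence there is no cutoff dependence at first and second order, and

$$\Delta e_{pp}=-\gamma^3\int_{\mathbf k_1\mathbf k_2\mathbf q'}n_1n_2\,(n_3+n_4-n_3n_4)\,Y.\tag{7}$$

*Hole-hole ladder.* The only change is a factor $R(l)$ for the particle pair. For $l>2k_F$, this pair is never Pauli blocked. Therefore $\Delta e_{hh}=-\gamma^3\int n_1n_2n_3n_4Y$, which cancels the last term of Eq. (7).

*Mean-field insertions.* The first-order potential is $\gamma\int_{\mathbf k_3}n_3R(|\mathbf k-\mathbf k_3|/2)$. It is constant for $k\le3k_F$, and a constant drops out of the energy denominators. If one particle of the second-order diagram has $k>3k_F$, its partner is outside the Fermi sea as well. Counting both particle lines, we obtain $-2\gamma^3\int n_1n_2n_3Y_U$, with

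$$Y_U=\int_{\mathbf l}\frac{R(l)\,[1-R(|\mathbf l-\mathbf q'|/2)]}{(l^2-q^2)^2}.\tag{8}$$

*Particle-hole ring.* Equal spins do not interact, so only the two spin-flip channels contribute. They correspond to the first term of $A_6$ in Appendix B of Ref. [1]. With $\mathbf x=(\mathbf k_1-\mathbf k_2)/2$ and $\mathbf y=(\mathbf k_1-\mathbf k_3)/2$, the difference is $-2\gamma^3\int n_1n_2n_3Y_{ph}$, where

$$Y_{ph}=\int_{\mathbf Q}\frac{\bar n_{\mathbf k_1+\mathbf Q}\,\bar n_{\mathbf k_2-\mathbf Q}\,\bar n_{\mathbf k_3-\mathbf Q}\;(\Pi-1)}{(Q^2+2\mathbf Q\cdot\mathbf x)(Q^2+2\mathbf Q\cdot\mathbf y)},\tag{9}$$

$$\Pi=F_0(|\mathbf Q+\mathbf x|)\,F_0(|\mathbf Q+\mathbf y|)\,F_0(|\tfrac12\mathbf Q+\mathbf x-\mathbf y|)\,F_0(|\tfrac12\mathbf Q-\mathbf x+\mathbf y|).$$

The complete cutoff dependence through third order is therefore

$$\Delta e=-2\gamma^3\int_{\mathbf k_1\mathbf k_2\mathbf k_3}n_1n_2n_3\,(Y+Y_U+Y_{ph})+O(a^4).\tag{10}$$

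Subtracting it from the BMBPT energy gives the contact result through $(k_Fa)^3$, for every cutoff with $\Lambda_0\ge2k_F$.

For $k_F\ll\Lambda$ and $\Lambda'<2\Lambda_0$, the expansion carried out in Appendix A gives

$$\frac{\Delta\mathcal E}{\mathcal E_0}=\frac{4(k_Fa)^3}{27\pi^3}\Bigl[k_F^3J+O(k_F^5/\Lambda^5)\Bigr]+O(a^4),\tag{11}$$

$$J=\int_0^\infty dl\left[\frac{F_0'(l)^2}{l^2}-10\,\frac{1-R(l)}{l^4}\right].\tag{12}$$

The two terms of $J$ compete. If $F_0$ falls linearly between $\Lambda_0$ and $2\Lambda_0$, then $J=-7/(6\Lambda_0^3)$, whereas $J\to+\infty$ for a narrow edge. By continuity, there are smooth regulators with $J=0$.

## IV. Three-body problem

### A. Comparison with the contact interaction

At stronger coupling, the three-body problem must be treated to all orders. Consider the $\uparrow\uparrow\downarrow$ system at zero total momentum. Its wave function $\Psi(\mathbf k,\mathbf p)$ is antisymmetric in the two $\uparrow$ momenta, and its kinetic energy is $D=p^2+k^2+\mathbf p\cdot\mathbf k$. The interaction is $V=gB^\dagger B$, with

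$$(B\Psi)(\mathbf p)=\sqrt2\int_{\mathbf k}F(|\mathbf k+\mathbf p/2|)\,\Psi(\mathbf k,\mathbf p).\tag{13}$$

Defining $M=1/|g|-BT^{-1}B^\dagger$, we have the identity

$$H\,T^{-1}B^\dagger=|g|\,B^\dagger M.\tag{14}$$

The operator $M$ consists of the diagonal term $-1/\tau(-3p^2/4)$ and the exchange kernel $F(q)F(q')/D$. From now on, $q=|\mathbf k+\mathbf p/2|$ and $q'=|\mathbf p+\mathbf k/2|$. With $f_p=f(-3p^2/4)$, we can write

$$M=f_p^{1/2}\,(M_c+N)\,f_p^{1/2},\qquad M_c=d(p)+\frac1D,\qquad d(p)=\frac{\sqrt3\,p/2-1/a}{4\pi},\tag{15}$$

$$N(\mathbf p,\mathbf k)=\frac{\rho-1}{D},\qquad \rho=\frac{F(q)F(q')}{\sqrt{f_pf_k}}.\tag{16}$$

Here $1/D$ and $N$ are integral kernels. The operator $M_c$ is the Skorniakov–Ter-Martirosian operator of the contact interaction [9], so the whole effect of the cutoff is contained in $N$.

The denominator of $N$ vanishes only at $\mathbf p=\mathbf k=0$. Near this point, Eq. (4) and the relations $q^2=D-3p^2/4$ and $q'^2=D-3k^2/4$ give

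$$\ln\rho=\tfrac12\Bigl[\phi(D-\tfrac34p^2)-\phi(-\tfrac34p^2)+\phi(D-\tfrac34k^2)-\phi(-\tfrac34k^2)\Bigr].\tag{17}$$

This expression is analytic and divisible by $D$. Hence $N$ is smooth everywhere. In units where $\Lambda_0=1$, each of its derivatives satisfies

$$|\partial^\alpha N|\le\frac{C_\alpha}{1+p^2+k^2}.\tag{18}$$

### B. Zero-energy solutions

The zero-energy states of the contact interaction have the form $\Psi_c=\Psi_0+T^{-1}B_c^\dagger\psi$. Here $B_c$ is Eq. (13) with $F=1$, $\Psi_0$ is a free solution, and

$$M_c\psi=S,\qquad S=B_c\Psi_0.\tag{19}$$

At unitarity, $\Psi_0=0$ and $\psi=p^{-2-s}P_\ell(\hat p_z)$. The exponent solves

$$L_\ell(s)\equiv\int_0^\infty dx\,x^{-s}\int_{-1}^1\frac{du}2\,\frac{P_\ell(u)}{1+x^2+xu}=-\frac{\sqrt3\,\pi}4.\tag{20}$$

Integrals over such powers are defined by analytic continuation in $s$. The two lowest physical roots are $s_1=1.7727$ for $\ell=1$ and $s_0=2.1662$ for $\ell=0$ [5,10]. The corresponding wave functions behave as $\mathcal R^{s-2}$ in the hyperradius $\mathcal R$.

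For finite $a<0$, we need the leading channel $\ell=1$, with $\Psi_0\propto z_1-z_2$. We normalize it so that $\int_{\mathbf p}Sh=\partial_zh(0)$. Since $F=1+O(q^2)$, we also have $B\Psi_0=S$. Setting $\psi=-\gamma S+\psi'$ in Eq. (19) gives $M_c\psi'=-\gamma p_z/p^4$.

This equation can be solved by iterating the exchange term. The $\ell=1$ projection of $1/D$ has a fixed sign, and $d\ge\sqrt3p/(8\pi)$. In the norm $\sup p^3|\psi'|$, each iteration therefore gains at least the factor

$$\frac{4|L_1(1)|}{\sqrt3\,\pi}=\frac{2\pi}{3\sqrt3}-1\approx0.21.\tag{21}$$

Thus $\psi$ is given by a convergent series for every $a<0$.

### C. Three-body parameters

Where $M_c+N$ has to be inverted, we assume that

$$M_c+N\ge\vartheta\,d\quad\text{for some }\vartheta>0\tag{22}$$

in the channels $\ell=0,1$. This says that the interaction has no trimer, either bound or at threshold. Any use of these interactions to describe the contact gas presupposes this.

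By Eq. (14), the zero-energy state of $H$ is $\Psi_0+T^{-1}B^\dagger f_p^{-1/2}\hat\psi$, with

$$\hat\psi=\psi-(M_c+N)^{-1}N\psi=\psi-M_c^{-1}N\hat\psi.\tag{23}$$

At unitarity, $M_c$ is diagonalized by the Mellin transform, and its eigenvalue has simple zeros at $\pm s_\ell$. For $p\ll k$, the kernel of $M_c^{-1}$ therefore contains a term proportional to $p^{s_\ell-2}k^{-2-s_\ell}$. It adds to the wave function the decaying solution $\mathcal R^{-s_\ell-2}$. Up to a universal factor, the coefficient of this solution is $\langle\psi|N|\hat\psi\rangle$, that is,

$$A_\ell=\langle\psi|N|\psi\rangle-\langle N\psi|(M_c+N)^{-1}|N\psi\rangle.\tag{24}$$

Apart from normalization, these are the three-body parameters of Ref. [5]. They scale as $\Lambda^{-2s_\ell}$. At weak coupling, Eq. (24) gives $A_1=(8\pi/3)a^3J$, which independently confirms the form of Eq. (12) (see Appendix A).

## V. Cancellation of the three-body parameters

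### A. Explicit three-body force

We first construct the desired wave function, and then a force for which it is an exact solution. This order of reasoning is borrowed from separable expansions and pseudopotentials [11].

Let $\psi$ be one of the contact solutions of Sec. IV B, and define

$$\zeta(\mathbf p)=R(p)\,f_p^{-1/2}\,\psi(\mathbf p),\qquad \Psi=\Psi_0+T^{-1}B^\dagger\zeta.\tag{25}$$

The Faddeev components of $\Psi$ and $\Psi_c$ differ by $\psi(\mathbf p)$ times

$$\frac{F(q)R(p)f_p^{-1/2}-1}{q^2+3p^2/4}.\tag{26}$$

By the argument used for Eq. (17), this factor is smooth. Its Fourier transform in $\mathbf q$ therefore decays faster than any power of the pair distance. Hence $\Psi$ coincides with $\Psi_c$ when the opposite spins are far apart on the scale $1/\Lambda$. In particular, it has no admixture of any decaying solution.

From Eq. (14), we obtain

$$H\Psi=\chi\equiv|g|\,B^\dagger\eta,\qquad \eta=M\zeta-S.\tag{27}$$

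We now eliminate $d\,\psi$ with Eq. (19) and use $Rf_p^{1/2}S=S$. The source term cancels, leaving

$$\eta(\mathbf p)=f_p^{1/2}\int_{\mathbf k}\psi(\mathbf k)\,\frac{\rho(\mathbf p,\mathbf k)\,R(k)-R(p)}{D}.\tag{28}$$

The kernel equals $N$ near the origin, so it is smooth, and it vanishes for $p>3\Lambda'/2$. Thus $\chi$ is smooth and contains only low momenta, even though $\psi$ is singular.

Choose a smooth function $h$ of compact support with the angular dependence of $\psi$ and $\langle h|B\Psi\rangle\ne0$. Using $B\Psi=\zeta/|g|-\eta$, define

$$\sigma=\frac{B^\dagger h}{\langle h|B\Psi\rangle},\qquad c=\langle\chi|\Psi\rangle=\langle\eta|\zeta\rangle-|g|\langle\eta|\eta\rangle,\tag{29}$$

so that $\langle\sigma|\Psi\rangle=1$. The three-body force is

$$V_3=\sum\Bigl(c\,|\sigma\rangle\langle\sigma|-|\chi\rangle\langle\sigma|-|\sigma\rangle\langle\chi|\Bigr).\tag{30}$$

The sum runs over the channels to be corrected, their $2\ell+1$ real spherical harmonics, and the configurations $\uparrow\uparrow\downarrow$ and $\downarrow\downarrow\uparrow$. Different terms are orthogonal by symmetry. Therefore $V_3\Psi=c\sigma-\chi-c\sigma=-\chi$, and

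$$(H+V_3)\,\Psi=0.\tag{31}$$

This identity is exact and does not require Eq. (22). The force is hermitian, energy independent, and invariant under rotations and Galilean boosts. It has no fitted parameter. At unitarity, all its ingredients are integrals of explicit functions.

If $H$ satisfies Eq. (22), $V_3$ can be chosen so that it creates no trimer. Equation (14) implies $BH^{-1}B^\dagger\le M^{-1}/g^2$. Take $h(\mathbf p)=h_0(\mathbf p/b)$. At unitarity, $\langle h|M^{-1}|h\rangle=O(b^2)$ and $\langle h|B\Psi\rangle\propto b^{1-s_\ell}$ for small $b$. Thus

$$\langle\sigma|H^{-1}|\sigma\rangle=O(b^{2s_\ell}),\tag{32}$$

while $\langle\chi|H^{-1}|\chi\rangle$ and $c$ are finite and independent of $b$. For finite $a$ and $\partial_zh_0(0)\neq0$, the right-hand side is $O(b^5)$.

The Cauchy–Schwarz inequality $|\langle\sigma|\varphi\rangle|^2\le\langle\sigma|H^{-1}|\sigma\rangle\langle\varphi|H|\varphi\rangle$, together with the same inequality for $\chi$, now gives

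$$|\langle\varphi|V_3|\varphi\rangle|\le\tfrac12\langle\varphi|H|\varphi\rangle$$

for a sufficiently small fixed ratio $b/\Lambda$. Hence $H+V_3\ge H/2$ in these channels.

### B. Cancellation with a two-body interaction alone

Let us now show that, at unitarity, $A_1=A_0=0$ can be achieved within the class of separable interactions, so that the BMBPT formulas of Ref. [1] apply unchanged.

We start from any regulator satisfying Eq. (22), set $\Lambda_0=1$, and replace

$$R(q)\to R(q)-\beta(q/b),\qquad \beta=\epsilon_1\beta_1+\epsilon_0\beta_0.\tag{33}$$

The real functions $\beta_1$ and $\beta_0$ are smooth and supported in $[1,2]$, and $b<1/2$. The phase shifts stay exact for $q\le b$. Below, all constants are independent of $b$ and of the small vector $\epsilon=(\epsilon_1,\epsilon_0)$.

Equation (3) is linear in the phase shift, and $R=1$ wherever $\beta(q/b)\ne0$. Consequently $f$, $F$, and $\rho$ factorize, and

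$$N=N_R+b^{-2}\rho_R(\mathbf p,\mathbf k)\,N_\beta(\mathbf p/b,\mathbf k/b).\tag{34}$$

Here the index $R$ refers to the original regulator and the index $\beta$ to the regulator $1-\beta$. The function $\phi_\beta$ and its derivatives are $O(|\epsilon|)$ on the whole real axis, taking the principal value on the cut. Thus $N_\beta$ satisfies Eq. (18) with constants $O(|\epsilon|)$. The same holds for $\rho_R(b\mathbf p,b\mathbf k)N_\beta(\mathbf p,\mathbf k)$, since $\rho_R$ is smooth with compact support.

We need three estimates.

First, the last term of Eq. (34) is bounded pointwise by $C|\epsilon|/D$. The operator $d^{-1/2}D^{-1}d^{-1/2}$ is bounded, by the Schur test and $\int_{\mathbf k}(k^2D)^{-1}\propto d(p)/p^2$. Hence Eq. (22) persists for small $\epsilon$, with $\vartheta/2$ in place of $\vartheta$.

Second, any kernel obeying Eq. (18) maps $\psi$ to a function bounded by $C/(1+p^2)$, and the same is true of its derivatives. To see this, subtract the Taylor terms at $k=0$ in the region $k<1$, and use $s_\ell>1$ in the region $k>1$. Such a function has a finite norm with the weight $1/d$. Rescaling the last term of Eq. (34), we obtain

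$$0\le\langle N\psi|(M_c+N)^{-1}|N\psi\rangle\le C\,\bigl(1+|\epsilon|^2b^{-2s_\ell}\bigr).\tag{35}$$

Third, $\rho_R(b\mathbf p,b\mathbf k)\to1$ locally with all its derivatives as $b\to0$. Dominated convergence then gives

$$b^{2s_\ell}\langle\psi|N|\psi\rangle=\langle\psi|N_\beta|\psi\rangle+|\epsilon|\,o(1)+O(b^{2s_\ell}).\tag{36}$$

The remaining matrix element is computed in Appendix B:

$$\langle\psi|N_\beta|\psi\rangle=K_\ell\int_1^2dq\,\frac{\beta(q)}{q^{1+2s_\ell}}+O(|\epsilon|^2),\qquad K_1>0,\quad K_0<0.\tag{37}$$

Both constants are nonzero and $s_1\ne s_0$. We can therefore choose the functions $\beta_j$ such that $K_\ell\int dq\,\beta_j\,q^{-1-2s_\ell}=\delta_{\ell j}$. Combining Eqs. (24) and (35)–(37), we find

$$\mathcal G(\epsilon)\equiv\bigl(b^{2s_1}A_1,\;b^{2s_0}A_0\bigr)=\epsilon+O(|\epsilon|^2)+|\epsilon|\,o(1)+O(b^{2s_1}).\tag{38}$$

Take $C'$ large and then $b$ small. The continuous map $\epsilon\mapsto\epsilon-\mathcal G(\epsilon)$ then sends the disc $|\epsilon|\le C'b^{2s_1}$ into itself. By Brouwer's theorem it has a fixed point, and at this point

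$$A_1=A_0=0.\tag{39}$$

A change of the phase shifts of relative size $O(b^{3.55})$, confined to the window $b<q<2b$, thus cancels both parameters exactly. By scale invariance, the shape of this regulator is fixed once and can be used for every $\Lambda$.

## VI. Results

Let us first discuss weak coupling. For the family $R=\exp[-(q/\Lambda)^{2n}]$ of Ref. [1], the integrals in Eq. (12) are gamma functions:

$$\Lambda^3J=\frac{6n-49}{12}\,\Gamma\Bigl(1-\frac3{2n}\Bigr).\tag{40}$$

This family satisfies the condition $\Lambda'<2\Lambda_0$ only approximately, which causes corrections suppressed by $2^{-2n}$. The choice $n=10$ gives $\Lambda^3J=1.02$. The plateau of Ref. [1] is therefore not exactly flat: it has an error of order $(k_Fa)^3(k_F/\Lambda)^3$, which higher orders in $a$ cannot remove.

For $n=8$, one has $\Lambda^3J=-0.096$. At $n\approx49/6$, the leading term vanishes and the third-order error starts at $(k_F/\Lambda)^5$. Notice that Eq. (11) requires $k_F$ to be small compared with the width of the regulator edge. For cutoffs near $2k_F$, the full Eq. (10) must be used.

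At unitarity, we use the standard short-distance expansion [4,5,12], which we take from the literature in the following form. Suppose that a short-range, Galilean-invariant hamiltonian has no bound or threshold clusters at the cutoff scale. For $\Lambda\gg k_F$, it then differs from the contact gas by local terms whose coefficients are fixed by few-body scattering. A term connecting cluster channels $s$ and $s'$, with $j$ additional powers of the cluster energy, changes $\mathcal E/\mathcal E_0$ at order $(k_F/\Lambda)^{s+s'+2j}$. Here $(s+5/2)\hbar\omega$ is the energy of the cluster in a harmonic trap.

All two-body terms vanish for our interactions, because the low-momentum phase shifts are exact in every partial wave. With the exponents of Refs. [5,10,13], the leading remaining terms are the following.

| Term | Power of $k_F/\Lambda$ | Interaction of Ref. [1] | This work |
|---|---|---|---|
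| Three-body, $\ell=1$ | $2s_1=3.545$ | $\propto A_1$ | zero |
| Three-body, $\ell=0$ | $2s_0=4.332$ | $\propto A_0$ | zero |
| Four-body, $\uparrow\uparrow\downarrow\downarrow$ | $2\times2.509=5.018$ | not tuned | not tuned |
| Three-body, $\ell=1$, $j=1$ | $2s_1+2=5.545$ | not tuned | not tuned |

For the exact ground-state energy of the low-momentum hamiltonian, either construction of Sec. V thus gives

$$\xi(\Lambda)=\xi+O\bigl((k_F/\Lambda)^{5.02}\bigr).\tag{41}$$

The corresponding power is $3.55$ for a generic regulator in the scheme of Ref. [1], and $3$ for the improved lattice actions of Ref. [4].

At fixed finite $k_Fa$, the coefficients acquire corrections in powers of $1/(a\Lambda)$. The force (30) includes them for $\ell=1$, because it is built from the solution at the actual value of $a$. For $\ell=0$, the force built at unitarity leaves a term with the power $2s_0+1=5.33$. The power $5.02$ therefore holds along the whole BCS side. The two-body regulator of Sec. V B, if kept at its unitary shape, gives the power $2s_1+1=4.55$ at finite $k_Fa$.

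## VII. Conclusion and open questions

The difference between a low-momentum interaction and the contact interaction is, for three particles, a smooth kernel that is known explicitly in terms of the regulator. Using this kernel, we have constructed a three-body force that restores the zero-energy contact solution, from weak coupling to unitarity. At unitarity, we have also shown that a purely two-body separable interaction can cancel both leading three-body parameters. At weak coupling, we have obtained the complete cutoff dependence through third order.

These results rest on different assumptions. Equations (10) and (31) hold for any admissible regulator. Equation (39) assumes that the starting interaction has no trimer, which we have not proved for a specific regulator. Equation (41) uses, in addition, the short-distance expansion and the absence of larger bound clusters.

We have made no numerical calculation and give no new value of $\xi$. The truncation error of BMBPT at unitarity is a separate problem, and the size of the remaining terms at $\Lambda\approx2k_F$ is not known. The argument of Sec. V B also does not bound the ratio $\Lambda'/b$. The weak-coupling zero near $n=8$ suggests that a compact regulator may suffice, and Eq. (24) reduces this question to a one-dimensional integral equation. Going beyond the power $5.02$ requires the zero-energy solution of the four-body problem.

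## Appendix A: Expansion of the third-order term

Let $\Lambda'<2\Lambda_0$ and $k_F\ll\Lambda$. Then $Y_U=0$. The Pauli factors in Eq. (9) and the last two factors of $\Pi$ can be replaced by 1. The sum $Y+Y_{ph}$ is a smooth, even function of the three hole momenta.

Define $I=\int_{\mathbf l}(1-R)/l^6$. To second order in the hole momenta,

$$Y=\int_{\mathbf l}\frac{1-R}{l^4}+(q^2+q'^2)\,I,\tag{A1}$$

$$Y_{ph}=-\int_{\mathbf l}\frac{1-R}{l^4}-(x^2+y^2)\,I-\frac{(\mathbf x-\mathbf y)^2}{6}\,W.\tag{A2}$$

For Eq. (A2), we shifted to $\mathbf l=\mathbf Q+\mathbf x$ and integrated by parts. The coefficient of the last term is

$$W=\int_{\mathbf l}\left[\Bigl|\nabla\frac{F_0}{l^2}\Bigr|^2-\Bigl|\nabla\frac1{l^2}\Bigr|^2\right]=\int_{\mathbf l}\frac{F_0'^2}{l^4}+2I.\tag{A3}$$

The constant terms of Eqs. (A1) and (A2) cancel, as the Pauli principle requires.

Averaged over the Fermi sea, $q^2$, $x^2$, $y^2$, and $(\mathbf x-\mathbf y)^2$ all equal $\langle k^2\rangle/2$, while $q'^2$ gives $3\langle k^2\rangle/2$. Hence

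$$\langle Y+Y_{ph}\rangle=\langle k^2\rangle\Bigl(I-\frac W{12}\Bigr)=-\frac{\langle k^2\rangle J}{24\pi^2}.\tag{A4}$$

Inserting $\langle k^2\rangle=3k_F^2/5$ and $\int_{\mathbf k}n=k_F^3/(6\pi^2)$ into Eq. (10), and dividing by $k_F^5/(10\pi^2)$, gives Eq. (11).

As a check, we expand Eq. (24) using $\psi=-\gamma S-\gamma^2D^{-1}S+\dots$ and $N=N^{(0)}+N^{(1)}+\dots$, where the superscript is the order in $a$. This gives

$$A_1=\gamma^2\langle S|N^{(1)}|S\rangle+\gamma^3\langle S|(D^{-1}+N^{(0)})^2-(D^{-1})^2|S\rangle+O(a^4).\tag{A5}$$

The first term follows from the coefficient of $\mathbf p\cdot\mathbf k$ in Eqs. (16) and (17). The second follows from the gradient of the exchange kernel at $\mathbf p=0$. We find

$$A_1=-\frac{2a\gamma^2}{\pi}\int dl\,\frac{1-R}{l^4}+\frac{\gamma^3}{6\pi^2}\int dl\left[\Bigl(\frac{F_0'}{2l}-\frac{F_0}{l^2}\Bigr)^2-\frac1{l^4}\right]=\frac{8\pi}3a^3J.\tag{A6}$$

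## Appendix B: The constants $K_1$ and $K_0$

To first order in $\beta$, the factor $\sin\delta$ in Eq. (4) is unchanged. Using the symmetry between $\mathbf p$ and $\mathbf k$, we may replace $N_\beta$ by

$$\frac{\phi_\beta(q^2)-\phi_\beta(-3p^2/4)}{D},\qquad \phi_\beta(E)=E\,\mathcal P\!\int dl\,\frac{\beta(l)}{l\,(l^2-E)}.\tag{B1}$$

We take $0<s<1$, where the integrals converge, and continue in $s$ afterwards. Set $k=xp$, $u=\hat{\mathbf p}\cdot\hat{\mathbf k}$, and $y=x^2+xu+1/4$. Then $q^2=p^2y$ and $D=p^2(y+3/4)$.

The integral over $p$ follows from

$$\mathcal P\!\int_0^\infty\frac{E^{-s}dE}{1-E}=-\pi\cot\pi s,\qquad\int_0^\infty\frac{E^{-s}dE}{1+E}=\frac\pi{\sin\pi s}.$$

It gives the form of Eq. (37), with

$$K_\ell=-\frac{I_\ell(s_\ell)}{8\pi^3(2\ell+1)\sin\pi s_\ell},\tag{B2}$$

$$I_\ell(s)=\int_0^\infty dx\,x^{-s}\int_{-1}^1\frac{du}2\,P_\ell(u)\,\frac{y^s\cos\pi s-(3/4)^s}{y+3/4}.\tag{B3}$$

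For $\ell=1$, the integral over $x$ converges up to $s=2$. Since $s_1>1$ and $\cos\pi s_1>0$, the last fraction in Eq. (B3) increases with $y$, and hence with $u$. Its projection on $P_1$ is therefore positive. Thus $I_1(s_1)>0$, and $K_1>0$ because $\sin\pi s_1<0$.

For $\ell=0$, we write $I_0=Z\cos\pi s-(3/4)^sL_0$. The function $L_0$ of Eq. (20) is

$$L_0(s)=\frac{\pi\sin(\pi s/6)}{s\cos(\pi s/2)}.\tag{B4}$$

In $Z$, we use $\mathbf q/p$ as the integration vector and perform the angular integration. This gives

$$sZ=\int_{-\infty}^\infty dt\,\frac{t\,|t|^{2s}\,|t-1/2|^{-s}}{t^2+3/4}=X_-+X+X_+.\tag{B5}$$

The three terms come from $t<0$, $0<t<1/2$, and $t>1/2$. Each converges for $-1/2<s<0$. In this range, we integrate $t^{2s+1}(t-1/2)^{-s}/(t^2+3/4)$ just above the real axis and close the contour around $t=i\sqrt3/2$:

$$e^{i\pi s}X_-+e^{-i\pi s}X+X_+=i\pi\,(3/4)^s\,e^{i\pi s/3}.\tag{B6}$$

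The real and imaginary parts determine $X_\pm$ in terms of $X$. The result is $Z=(3/4)^sL_0+4X\sin^2(\pi s/2)/s$. Continuing to $s_0$ and using Eq. (20), we obtain

$$I_0(s_0)=2\sin^2\frac{\pi s_0}2\left[\frac{\sqrt3\,\pi}4\Bigl(\frac34\Bigr)^{s_0}+\frac{2\cos\pi s_0}{s_0}\,X\right].\tag{B7}$$

Since $\cos\pi s_0>0$, it remains to show that $X>0$. Substitute $t=v/2$ and use

$$\frac4{v^2+3}=1+\frac{1-v}2-\frac{(1-v)^3}{2(v^2+3)}.$$

The first two terms give Euler beta functions. The third gives a convergent integral, which we bound using $v^2+3\ge3$. For $2<s<3$, this yields

$$2^{s+2}X\ge\mathrm B(2s+2,1-s)\left[1-\frac{s-1}{2(s+3)}-\frac{(s-1)(s-2)(3-s)}{6(s+3)(s+4)(s+5)}\right].\tag{B8}$$

In this range $\Gamma(1-s)>0$, so the beta function is positive, and the bracket exceeds $4/5$. Hence $I_0(s_0)>0$, and $K_0<0$ because $\sin\pi s_0>0$.
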